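\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=\((\roman*)\),ref=\roman*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphcor}[alphthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
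\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbf{R}}

\begin{document}
\title[Retracts of singularities of \(F\)-injective type]{Du Bois singularities are retracts of\\singularities of \(F\)-injective type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an algebra \(R\) of finite type over an algebraically closed field of characteristic zero is Du Bois if and only if it is a retract of a Cohen--Macaulay algebra whose reductions modulo almost all primes are \(F\)-injective. This characterization does not depend on any ordinarity conjecture. It follows that open \(F\)-injective type does not pass to pure subrings, and that the corresponding statement for dense \(F\)-injective type is equivalent to the weak ordinarity conjecture of Musta\c{t}\u{a} and Srinivas. In contrast, we show that if \(R \to S\) is cyclically pure and \(S\) is Gorenstein, normal and \(\QQ\)-Gorenstein, or positively graded, then \(F\)-purity passes from \(S\) to \(R\) modulo almost all primes. Nothing is assumed about \(R\), and the reductions of \(R \to S\) need not be pure.
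\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
Let \(k\) be an algebraically closed field of characteristic zero. A finitely generated \(k\)-algebra has \textsl{open \(F\)-injective type} if almost all of its reductions to prime characteristic are \(F\)-injective, and \textsl{dense \(F\)-injective type} if a Zariski dense set of them are. The same terminology applies to other classes of \(F\)-singularities; see Definition \ref{def:model}.

Rational singularities are exactly those of open \(F\)-rational type \cite{Smi97,Har98,MS97}. For Du Bois singularities, half of the analogous statement is known: dense \(F\)-injective type implies Du Bois \cite{Sch09}. A Du Bois singularity need not have open \(F\)-injective type, as cones over elliptic curves show. Bhatt, Schwede, and Takagi \cite{BST17} proved that the converse for dense type is equivalent to the weak ordinarity conjecture (Conjecture \ref{conj:wo}), which is open.

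A ring map \(R \to S\) is \textsl{cyclically pure} if every ideal of \(R\) is contracted from \(S\). Rational, klt type, and Du Bois singularities all pass from \(S\) to \(R\) along such maps, by theorems of Boutot \cite{Bou87}, Zhuang \cite{Zhu24}, and Godfrey and Murayama \cite{GM}, respectively. One can ask the same for the classes defined by Frobenius.

\begin{question}\label{ques:main}
Which rings are cyclically pure subrings of rings of open or dense \(F\)-injective type? Do these properties, and their analogues for \(F\)-purity, pass to cyclically pure subrings?
\end{question}

Two things stand in the way of reducing Question \ref{ques:main} modulo \(p\). First, \(F\)-injectivity does not pass to pure subrings in a fixed characteristic \cite{Wat97,Ngu12}. Second, although \(F\)-purity does, a pure map in characteristic zero can fail to be pure modulo every prime. This happens for most of the classical rings of invariants \cite{HJPS23}. The closest earlier results that we know of are due to Yamaguchi \cite{Yam}, who uses ultraproducts to show the following for local rings.
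\begin{enumerate}[label=(\textup{\Roman*})]
\item Dense \(F\)-injective type descends along strongly pure maps. Strong purity is a much more restrictive condition than purity.
\item Dense \(F\)-pure type descends along pure maps \(R \to S\) when the subring \(R\) is normal and \(\QQ\)-Gorenstein. Rings of invariants often fail to be \(\QQ\)-Gorenstein, even when \(S\) is regular.
\end{enumerate}

\subsection{Main results}
Our first theorem answers the first part of Question \ref{ques:main}. It characterizes Du Bois singularities through \(F\)-injectivity with no appeal to ordinarity.

\begin{alphthm}\label{thm:A}
For a finitely generated \(k\)-algebra \(R\), the following are equivalent.
\begin{enumerate}
\item\label{A:db} \(R\) has Du Bois singularities.
\item\label{A:retract} There is a Cohen--Macaulay graded ring \(S = \bigoplus_{n \ge 0} S_n\) of open \(F\)-injective type such that \(S_0 = R\) and \(S\) is generated over \(R\) by finitely many elements of degree one.
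\item\label{A:pure} There is a cyclically pure map from \(R\) to a finitely generated \(k\)-algebra of dense \(F\)-injective type.
\end{enumerate}
\end{alphthm}

The new implication is \((\ref{A:db}) \Rightarrow (\ref{A:retract})\). In \((\ref{A:retract})\), the ring \(R\) is an algebra retract of \(S\), and is the ring of invariants for an action of \(\mathbb{G}_m\). The ring \(S\) that we construct is reduced but usually not a domain. A precedent is the work of Hara, Watanabe, and Yoshida \cite{HWY02}, who showed that a Rees algebra can be \(F\)-rational when its base ring is not.

We obtain the following for the second part of Question \ref{ques:main}.

\begin{alphcor}\label{cor:B}
Open \(F\)-injective type does not pass to algebra retracts, even of Cohen--Macaulay rings. Moreover, the following statements, each taken over all \(k\), are equivalent.
\begin{enumerate}
\item\label{B:wo} The weak ordinarity conjecture holds.
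\item\label{B:pure} Dense \(F\)-injective type descends along cyclically pure maps of finitely generated \(k\)-algebras.
\item\label{B:retract} Dense \(F\)-injective type passes from finitely generated Cohen--Macaulay \(k\)-algebras to their algebra retracts.
\end{enumerate}
\end{alphcor}

Thus, we do not decide whether dense \(F\)-injective type descends. We show that doing so is the same as deciding the weak ordinarity conjecture.

For \(F\)-purity there is no such arithmetic obstruction. Below, the subscript \(s\) denotes reduction at a closed point of the base of a model.

\begin{alphthm}\label{thm:C}
Let \(R \to S\) be a cyclically pure map of finitely generated \(k\)-algebras, where \(S\) is reduced. Suppose that either
\begin{enumerate}
\item\label{C:gor} \(S\) is Gorenstein and \(\Delta = 0\), or
\item\label{C:qgor} \(S\) is a normal domain and \(\Delta \ge 0\) is a \(\QQ\)-divisor such that \(K_S + \Delta\) is \(\QQ\)-Cartier.
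\end{enumerate}
Then, there is a model over a ring \(A\) such that for every closed point \(s \in \Spec(A)\), every ideal \(\fa \subseteq R_s\), and every real number \(t \ge 0\),
\[
(S_s,\Delta_s,(\fa S_s)^t)\ \text{is sharply \(F\)-pure}
\quad\Longrightarrow\quad
(R_s,\fa^t)\ \text{is sharply \(F\)-pure}.
\]
If instead \(S\) is \(\mathbb{N}\)-graded with degree zero part \(k\), then the same holds for \(\Delta = 0\) and \(\fa = R_s\). In each case, if \((S,\Delta)\) has dense (resp.\ open) sharply \(F\)-pure type, then \(R\) has dense (resp.\ open) \(F\)-pure type.
\end{alphthm}

Theorem \ref{thm:C} applies, for instance, to \(R = S^G\) for any reductive group \(G\) acting on such a ring \(S\). The ideals \(\fa\) need not come from characteristic zero, and one model works for all of them. A related uniformity statement, for \(F\)-signatures of pure subrings of regular rings, is due to Takagi and Yamaguchi \cite{TY}. We do not know whether dense \(F\)-pure type descends when no hypothesis at all is made on \(R\) or \(S\).

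Theorem \ref{thm:C} also shows that ``Cohen--Macaulay'' cannot be improved to ``Gorenstein'' in Theorem \ref{thm:A}. See Corollary \ref{cor:gor}.

\subsection{Outline}
Section \ref{sec:prelim} contains definitions and the results that we quote.

In Section \ref{sec:key}, we prove the following statement in prime characteristic.

\begin{alphthm}\label{thm:D}
Let \(\kappa\) be a perfect field of characteristic \(p > 0\). Let \(P\) be a smooth \(\kappa\)-scheme of pure dimension \(N\) that is projective over an affine \(\kappa\)-scheme of finite type. Let \(E \subseteq P\) be a reduced simple normal crossings divisor, and let \(L\) be a relatively very ample invertible sheaf on \(P\). Assume that for all \(i > 0\) and \(j \ge 0\), we have
\begin{alignat}{2}
H^i(E,L^n|_E) &= 0 &\qquad& \text{for all}\ n \ge 0,\label{eq:van1}\\
H^i(P,\omega_P \otimes L^n) = H^i\bigl(P,\Omega^j_P(\log E) \otimes L^n\bigr) &= 0 && \text{for all}\ n \ge 1.\label{eq:van2}
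\end{alignat}
Then, \(S = \bigoplus_{n \ge 0} H^0(E,L^n|_E)\) is Cohen--Macaulay and \(F\)-injective.
\end{alphthm}

Every hypothesis except the case \(n = 0\) of \eqref{eq:van1} holds after replacing \(L\) by a power. When \(E\) is the reduced preimage of \(\Spec(R)\) in an embedded log resolution, that remaining case and the equality \(S_0 = R\) together form Schwede's criterion for \(R\) to be Du Bois \cite{Sch07}.

Section \ref{sec:degree} concerns \(F\)-purity. Frobenius splittings contract degrees of polynomials, a fact exploited by Anderson \cite{And00} and Blickle \cite{Bli13}. We use it to show that suitable splittings of \(S_s\) carry \(R_s\) into the reduction of one finitely generated \(R\)-submodule of \(S\), independent of \(s\). The map from \(R\) to this submodule splits, and such a splitting does survive reduction.

Theorem \ref{thm:A}, Corollary \ref{cor:B}, and Theorem \ref{thm:C} are proved in Section \ref{sec:proofs}.

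\subsection*{Conventions}
Rings are commutative and unital. The field \(k\) is algebraically closed of characteristic zero. In characteristic \(p\), we write \(F\) for the absolute Frobenius morphism and \(q = p^e\). A map of modules is \textsl{pure} if it stays injective after tensoring with any module. A sheaf is \textsl{acyclic} if its cohomology vanishes in positive degrees.

\section{Du Bois singularities and reduction modulo \texorpdfstring{\(p\)}{p}}\label{sec:prelim}
\subsection{\texorpdfstring{\(F\)}{F}-singularities}
Let \(T\) be a finitely generated algebra over a perfect field of characteristic \(p > 0\).

\begin{definition}
The ring \(T\) is \textsl{\(F\)-injective} if Frobenius acts injectively on \(H^i_\fm(T)\) for all \(i\) and all maximal ideals \(\fm\). It is \textsl{\(F\)-pure} if \(T \to F_*T\) splits as a map of \(T\)-modules.
\end{definition}

The Grothendieck dual of \(T \to F_*T\) is the \textsl{trace} \(\Tr\colon F_*\omega_T^\bullet \to \omega_T^\bullet\). By local duality, \(T\) is \(F\)-injective if and only if the trace is surjective on every cohomology module. Every \(F\)-pure ring is \(F\)-injective, and the converse holds for Gorenstein rings \cite{Fed83}.

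We use the version of sharp \(F\)-purity that is local on \(\Spec(T)\); see \cite{Sch10}.

\begin{definition}\label{def:sharp}
Let \(\fa \subseteq T\) be an ideal and let \(t \ge 0\). Let \(\Delta\) be zero or, if \(T\) is normal, an effective \(\QQ\)-divisor. Set
\[
\mathcal{C}_e(T,\Delta) = \Hom_T\bigl(F^e_*T(\lceil (q-1)\Delta \rceil),T\bigr) \subseteq \Hom_T(F^e_*T,T).
\]
The triple \((T,\Delta,\fa^t)\) is \textsl{sharply \(F\)-pure} if for some \(e \ge 1\), we have
\begin{equation}\label{eq:sharp}
\sum_{\varphi \in \mathcal{C}_e(T,\Delta)} \varphi\bigl(\fa^{\lceil t(q-1) \rceil}\bigr) = T.
\end{equation}
We omit \(\Delta\) when it is zero, and \(\fa^t\) when \(\fa = T\).
\end{definition}

Composing maps shows that if \eqref{eq:sharp} holds for \(e\), then it holds for all positive multiples of \(e\). For \(\Delta = 0\) and \(\fa = T\), sharp \(F\)-purity is \(F\)-purity.

\subsection{Models}
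\begin{definition}\label{def:model}
A \textsl{model} of a finitely generated \(k\)-algebra \(S\) consists of a finitely generated \(\mathbb{Z}\)-subalgebra \(A \subseteq k\) and a finitely generated flat \(A\)-algebra \(S_A\) with \(S_A \otimes_A k \cong S\). Models of finitely many schemes, morphisms, coherent sheaves, and divisors are defined in the same way. For a closed point \(s \in \Spec(A)\), the residue field \(\kappa(s)\) is finite, and we set \(S_s = S_A \otimes_A \kappa(s)\).

Given a property \(\mathbf{P}\), we say that \(S\) has \textsl{open} (resp.\ \textsl{dense}) \textsl{\(\mathbf{P}\) type} if \(S_s\) satisfies \(\mathbf{P}\) for all closed points \(s\) in a nonempty open subset (resp.\ for a dense set of closed points \(s\)) of \(\Spec(A)\).
\end{definition}

For the properties considered here, these notions do not depend on the model, so we may enlarge \(A\) freely. We refer to \cite{MS11,BST17} for standard facts about models. A ring of dense \(F\)-injective type is reduced, because \(F\)-injective rings are.

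The next lemma lets us reduce infinitely many cohomology groups at once.

\begin{lemma}\label{lem:basechange}
Let \(Z\) be a separated scheme of finite type over a Noetherian ring \(A\), and let \(\mathcal{G}\) be an acyclic coherent sheaf on \(Z\) that is flat over \(A\). Then, \(H^0(Z,\mathcal{G})\) is flat over \(A\). For every \(A\)-algebra \(B\), the sheaf \(\mathcal{G}_B\) is acyclic and \(H^0(Z_B,\mathcal{G}_B) = H^0(Z,\mathcal{G}) \otimes_A B\).
\end{lemma}
\begin{proof}
The alternating \v{C}ech complex of a finite affine cover gives an exact sequence
\[
0 \longrightarrow H^0(Z,\mathcal{G}) \longrightarrow C^0 \longrightarrow \cdots \longrightarrow C^m \longrightarrow 0
\]
with each \(C^i\) flat over \(A\). By descending induction, all modules of cocycles are flat. The sequence therefore stays exact after tensoring with \(B\).
\end{proof}

\subsection{Du Bois singularities}
We need the following three results. The first can be taken as the definition of Du Bois singularities for reduced affine schemes; Du Bois schemes are always reduced.

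\begin{theorem}[{\cite[Theorem 4.6]{Sch07}}]\label{thm:criterion}
Let \(X\) be a reduced closed subscheme of a smooth \(k\)-variety \(M\), with \(X \ne M\). Let \(\pi\colon P \to M\) be a log resolution of the ideal of \(X\) that is an isomorphism over \(M \setminus X\), and set \(E = \pi^{-1}(X)_{\mathrm{red}}\). Then, \(X\) is Du Bois if and only if \(\cO_X \to \RR\pi_*\cO_E\) is a quasi-isomorphism.
\end{theorem}

\begin{theorem}[{\cite[Theorem 6.1]{Sch09}}]\label{thm:finjdb}
A reduced scheme of finite type over \(k\) that has dense \(F\)-injective type is Du Bois.
\end{theorem}

\begin{theorem}[{\cite[Theorem A]{GM}}]\label{thm:gm}
If \(R \to S\) is a cyclically pure map of finitely generated \(k\)-algebras and \(S\) is Du Bois, then so is \(R\).
\end{theorem}

The converse of Theorem \ref{thm:finjdb} is governed by the following conjecture.

\begin{conjecture}[Weak ordinarity {\cite[Conjecture 1.1]{MS11}}]\label{conj:wo}
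Let \(V\) be a smooth connected projective variety of dimension \(d\) over \(k\), with a model over \(A\). Then, Frobenius acts bijectively on \(H^d(V_s,\cO_{V_s})\) for a dense set of closed points \(s \in \Spec(A)\).
\end{conjecture}

\begin{theorem}[{\cite{BST17}}]\label{thm:bst}
Conjecture \ref{conj:wo} holds for all \(k\) if and only if, for all \(k\), every Du Bois scheme of finite type over \(k\) has dense \(F\)-injective type.
\end{theorem}

\section{The key \texorpdfstring{\(F\)}{F}-injectivity theorem}\label{sec:key}
This section proves Theorem \ref{thm:D}, whose notation and hypotheses we keep throughout. We first show that the trace on \(E\) is surjective on sections of positive twists of \(\omega_E\). We then identify the sum of these spaces of sections with the canonical module of \(S\).

\subsection{The logarithmic Cartier operator}
The induction below is of the kind used by Hara \cite{Har98} and by Mehta and Srinivas \cite{MS97}.

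\begin{proposition}\label{prop:trace}
For every \(n \ge 1\), the sheaf \(\omega_E \otimes L^n\) is acyclic, and the map
\[
H^0(E,\omega_E \otimes L^{pn}) \longrightarrow H^0(E,\omega_E \otimes L^n)
\]
induced by the trace \(F_*\omega_E \to \omega_E\) is surjective.
\end{proposition}
\begin{proof}
Let \(B^j \subseteq Z^j\) be the boundaries and cycles in degree \(j\) of the \(\cO_P\)-linear complex \(F_*\Omega^\bullet_P(\log E)\). The logarithmic Cartier isomorphism \cite[Theorem 7.2]{Kat70} gives the first of the two exact sequences
\begin{gather}
0 \longrightarrow B^j \longrightarrow Z^j \overset{C}{\longrightarrow} \Omega^j_P(\log E) \longrightarrow 0,\label{eq:c1}\\
0 \longrightarrow Z^j \longrightarrow F_*\Omega^j_P(\log E) \longrightarrow B^{j+1} \longrightarrow 0.\label{eq:c2}
\end{gather}
We claim that \(B^j \otimes L^n\) is acyclic for all \(j\). This is clear for \(B^0 = 0\). If it holds for \(j\), then \(Z^j \otimes L^n\) is acyclic by \eqref{eq:c1} and \eqref{eq:van2}. The sheaf
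\[
F_*\Omega^j_P(\log E) \otimes L^n \cong F_*\bigl(\Omega^j_P(\log E) \otimes L^{pn}\bigr)
\]
is acyclic by \eqref{eq:van2}, and hence so is \(B^{j+1} \otimes L^n\) by \eqref{eq:c2}. This proves the claim. Since \(Z^N = F_*(\omega_P(E))\), the case \(j = N\) of \eqref{eq:c1} now shows that
\begin{equation}\label{eq:topcartier}
C\colon H^0\bigl(P,\omega_P(E) \otimes L^{pn}\bigr) \longrightarrow H^0\bigl(P,\omega_P(E) \otimes L^n\bigr)
\end{equation}
is surjective.

Frobenius maps the sequence \(0 \to \cO_P(-E) \to \cO_P \to \cO_E \to 0\) to its pushforward under \(F\). Dualizing, we obtain a map from the pushforward of
\begin{equation}\label{eq:residue}
0 \longrightarrow \omega_P \longrightarrow \omega_P(E) \longrightarrow \omega_E \longrightarrow 0
\end{equation}
to \eqref{eq:residue} itself. On the right it is the trace of \(E\). On the left it is the trace of \(P\), which is the Cartier operator on \(N\)-forms. In the middle it is therefore \(C\), since the two maps agree on \(P \setminus E\).

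Twist \eqref{eq:residue} by \(L^n\). By \eqref{eq:van2}, the sheaf \(\omega_E \otimes L^n\) is acyclic, and each of its global sections lifts to \(\omega_P(E) \otimes L^n\). The surjectivity of \eqref{eq:topcartier} now gives the assertion.
\end{proof}

\subsection{The dualizing complex of the cone}
\begin{proof}[Proof of Theorem \ref{thm:D}]
The scheme \(E\) is projective over \(S_0 = H^0(E,\cO_E)\), and \(S\) is a finitely generated \(\kappa\)-algebra. Set
\[
Y = \Spec(S) \qquad\text{and}\qquad W = \Spec_E\Bigl(\bigoplus_{n \ge 0} L^n|_E\Bigr),
\]
with natural morphisms \(g\colon W \to Y\) and \(h\colon W \to E\). Because \(L\) is globally generated, \(W\) is a closed subscheme of \(Y \times_{\Spec(S_0)} E\). Thus, \(g\) is proper. By \eqref{eq:van1}, including the case \(n = 0\), we have
\begin{equation}\label{eq:pushO}
\cO_Y \overset{\sim}{\longrightarrow} \RR g_*\cO_W.
\end{equation}

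The morphism \(h\) is smooth with \(\Omega^1_{W/E} \cong h^*L\). Hence \(W\) is Gorenstein of pure dimension \(N\), with \(\omega_W \cong h^*(\omega_E \otimes L)\), and
\begin{equation}\label{eq:omegaW}
H^i(W,\omega_W) \cong \bigoplus_{n \ge 1} H^i(E,\omega_E \otimes L^n).
\end{equation}
These groups vanish for \(i > 0\) by Proposition \ref{prop:trace}. Grothendieck duality for \(g\), applied to \eqref{eq:pushO}, gives
\[
\omega_Y^\bullet \cong \RR g_*\omega_W[N] \cong g_*\omega_W[N].
\]
The dualizing complex of \(S\) is concentrated in one degree, so \(S\) is Cohen--Macaulay.

Under \eqref{eq:pushO}, the map \(\cO_Y \to F_*\cO_Y\) is obtained by applying \(\RR g_*\) to \(\cO_W \to F_*\cO_W\). By the naturality of duality, the trace of \(Y\) is obtained by applying \(g_*\) to the trace of \(W\). It remains to show that the latter is surjective on \(H^0(W,\omega_W)\).

Let \(z\) be a generator of \(L\) on an open subset \(U \subseteq E\), so that \(h^{-1}(U) = U \times \Spec(\kappa[z])\). In \eqref{eq:omegaW}, a local section \(\eta \otimes z^n\) of \(\omega_E \otimes L^n\) corresponds to \(\eta \wedge z^n\,dz/z\). The trace on a product with the affine line satisfies
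\[
\Tr_W\Bigl(\eta \wedge z^{pn}\,\frac{dz}{z}\Bigr) = \Tr_E(\eta) \wedge z^n\,\frac{dz}{z}.
\]
It therefore maps the summand of degree \(pn\) in \(H^0(W,\omega_W)\) to the summand of degree \(n\) by the map in Proposition \ref{prop:trace}. This is surjective for each \(n \ge 1\), and there are no other summands. Thus, \(S\) is \(F\)-injective.
\end{proof}

\begin{remark}
The same duality identifies the dualizing complex of \(S_0\) with \(\RR\Gamma(E,\omega_E)[N-1]\). The \(F\)-injectivity of \(S_0\) is thus a condition on the untwisted groups \(H^i(E,\omega_E)\), and this is where ordinarity enters. These groups are absent from \eqref{eq:omegaW}, where the sum begins at \(n = 1\).
\end{remark}

\section{Frobenius splittings of bounded degree}\label{sec:degree}
We now turn to \(F\)-purity. We show that a pure map in characteristic zero behaves, modulo large primes, like a pure map with respect to all \(p^{-e}\)-linear maps of bounded degree. We then show that there are enough such maps in the situations of Theorem \ref{thm:C}.

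\subsection{Degrees}
The following is a form of the gauge bounds in \cite{And00,Bli13}. What matters for us is that the bounds can be chosen independently of \(p\).

\begin{definition}\label{def:degree}
Let \(T\) be a quotient of \(\kappa[x_1,\dots,x_n]\), where \(\kappa\) is perfect of characteristic \(p > 0\). Write \(T_{\le d}\) for the image of the polynomials of degree at most \(d\). A map \(\varphi \in \Hom_T(F^e_*T,T)\) has \textsl{degree at most \(c\)} if \(\varphi(x^\alpha) \in T_{\le c}\) for all \(\alpha \in \{0,\dots,q-1\}^n\).
\end{definition}

For \(\lambda \in \kappa\) we have \(\varphi(\lambda x^{q\gamma+\alpha}) = \lambda^{1/q}x^\gamma\varphi(x^\alpha)\). Hence a map of degree at most \(c\) satisfies
\begin{equation}\label{eq:contract}
\varphi(T_{\le dq}) \subseteq T_{\le c+d} \qquad \text{for all}\ d \ge 0.
\end{equation}

\subsection{Descent for maps of bounded degree}
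We use two classical results.

\begin{theorem}[Generic freeness {\cite[Lemma 8.1]{HR74}}]\label{thm:free}
Let \(A\) be a Noetherian domain, let \(R_A \to S_A\) be a map of finitely generated \(A\)-algebras, and let \(N_A \subseteq S_A\) be a finitely generated \(R_A\)-submodule. Then, \(S_A/N_A\) becomes free over \(A\) after inverting a nonzero element of \(A\).
\end{theorem}

\begin{theorem}[Effective Nullstellensatz; see {\cite{Kol88}}]\label{thm:null}
For all \(n\) and \(d\), there is an integer \(B(n,d)\) with the following property. If polynomials \(u_\nu\) of degree at most \(d\) generate the unit ideal of a polynomial ring in \(n\) variables over a field, then \(1 = \sum_\nu g_\nu u_\nu\) for polynomials \(g_\nu\) of degree at most \(B(n,d)\).
\end{theorem}

\begin{setup}\label{setup}
Let \(R \to S\) be a pure map of finitely generated \(k\)-algebras, with a model \(R_A \to S_A\). Fix a presentation
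\[
S_A = A[x_1,\dots,x_n]/(f_1,\dots,f_l).
\]
Degrees on \(S_A\) and on each \(S_s\) are taken with respect to \(x_1,\dots,x_n\). Let \(r_1,\dots,r_m\) generate \(R_A\) over \(A\), and let \(\rho_i \in A[x]\) represent the image of \(r_i\) in \(S_A\). Let \(b\) bound the degrees of all the \(f_i\) and \(\rho_i\).
\end{setup}

\begin{theorem}\label{thm:bounded}
In Setup \ref{setup}, fix an integer \(c \ge 0\). After inverting a nonzero element of \(A\), the following holds for all closed points \(s \in \Spec(A)\), all \(e \ge 1\), and all ideals \(\fb \subseteq R_s\). If there are maps \(\varphi_j \in \Hom_{S_s}(F^e_*S_s,S_s)\) of degree at most \(c\) with \(\sum_j \varphi_j(\fb S_s) = S_s\), then
\[
\sum_{\psi \in \Hom_{R_s}(F^e_*R_s,R_s)} \psi(\fb) = R_s.
\]
\end{theorem}
\begin{proof}
Set \(d = c + n + (m+1)b\) and \(B = B(n,d)\), and consider the finitely generated \(R_A\)-module
\[
N_A = R_A \cdot (S_A)_{\le B+d} \subseteq S_A.
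\]
The map \(R \to N_A \otimes_A k \subseteq S\) is pure, so \(R \to N_A \otimes_A k\) is pure. Its cokernel is finitely presented, and hence it splits. By flat base change, the map
\[
\Hom_{R_A}(N_A,R_A) \longrightarrow R_A, \qquad \theta \longmapsto \theta(1),
\]
is therefore surjective after tensoring with \(k\). After inverting a nonzero element of \(A\), we obtain an \(R_A\)-linear map \(\theta\colon N_A \to R_A\) with \(\theta(1) = 1\). By Theorem \ref{thm:free}, we may also assume that \(S_A/N_A\) is free over \(A\). For every \(s\), the module \(N_A \otimes_A \kappa(s)\) is then identified with
\[
N_s = R_s \cdot (S_s)_{\le B+d} \subseteq S_s,
\]
and \(\theta\) induces an \(R_s\)-linear map \(\theta_s\colon N_s \to R_s\) with \(\theta_s(1) = 1\). We do not change \(A\) again.

Now let \(s\), \(e\), \(\fb\), and the \(\varphi_j\) be as in the statement. For \(\alpha \in \{0,\dots,q-1\}^n\), consider the \(R_s\)-linear map
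\[
\varphi_{j,\alpha}\colon F^e_*R_s \longrightarrow S_s, \qquad r \longmapsto \varphi_j(x^\alpha r).
\]
Since \(\kappa(s)\) is perfect, \(F^e_*R_s\) is generated over \(R_s\) by the monomials \(r^\beta\) with \(\beta \in \{0,\dots,q-1\}^m\). We have \(x^\alpha r^\beta \in (S_s)_{\le (n+mb)q}\), so \eqref{eq:contract} gives
\begin{equation}\label{eq:image}
\varphi_{j,\alpha}(F^e_*R_s) \subseteq R_s \cdot (S_s)_{\le d}.
\end{equation}
Similarly, the \(x^\alpha\) generate \(F^e_*S_s\) over \(S_s\), so the ideal \(\sum_j \varphi_j(\fb S_s)\) is generated by the sets \(\varphi_{j,\alpha}(\fb)\). We can thus choose finitely many elements
\[
u_\nu = \varphi_{j_\nu,\alpha_\nu}(b_\nu), \qquad b_\nu \in \fb,
\]
that generate the unit ideal of \(S_s\).

The kernel of the surjection \(R_s[x] \to S_s\) is generated by the \(f_i\) and the \(\rho_i - r_i\). By \eqref{eq:image}, each \(u_\nu\) lifts to a polynomial \(U_\nu \in R_s[x]\) of degree at most \(d\). The polynomials \(U_\nu\), \(f_i\), and \(\rho_i - r_i\) have degree at most \(d\) in \(x\) and generate the unit ideal of \(R_s[x]\).

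Let \(\fm \subseteq R_s\) be a maximal ideal. Apply Theorem \ref{thm:null} over \(R_s/\fm\) and lift the coefficients to \(R_s\). We obtain polynomials \(G_\nu, G'_i, G''_i \in R_s[x]\) of degree at most \(B\) such that
\[
1 - \sum_\nu G_\nu U_\nu - \sum_i G'_if_i - \sum_i G''_i(\rho_i - r_i)
\]
has all of its coefficients in \(\fm\). This polynomial has degree at most \(B+d\). Writing \(g_\nu\) for the image of \(G_\nu\) in \(S_s\), we conclude that
\begin{equation}\label{eq:unit}
1 - \sum_\nu g_\nu u_\nu \in \fm N_s.
\end{equation}
By \eqref{eq:image}, the map \(g_\nu \cdot \varphi_{j_\nu,\alpha_\nu}\) takes values in \(N_s\). We can therefore define
\[
\psi_\nu = \theta_s \circ (g_\nu \cdot \varphi_{j_\nu,\alpha_\nu}) \in \Hom_{R_s}(F^e_*R_s,R_s).
\]
Applying \(\theta_s\) to \eqref{eq:unit} gives \(1 - \sum_\nu \psi_\nu(b_\nu) \in \fm\). Hence the ideal \(\sum_\psi \psi(\fb)\) lies in no maximal ideal of \(R_s\).
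\end{proof}

\subsection{Generators of bounded degree}
We regard \(\mathcal{C}_e(S_s,\Delta_s)\) as an \(F^e_*S_s\)-module by premultiplication.

\begin{proposition}\label{prop:generators}
Let \((S,\Delta)\) satisfy \((\ref{C:gor})\) or \((\ref{C:qgor})\) in Theorem \ref{thm:C}. There are generators \(x_1,\dots,x_n\) of \(S\), integers \(c \ge 0\) and \(r \ge 1\), and a model over a ring \(A\) containing \(1/r\), such that \(\mathcal{C}_e(S_s,\Delta_s)\) is generated by maps of degree at most \(c\) for every closed point \(s\) and every \(e \ge 1\) with \(r \mid q-1\). The same remains true after enlarging \(A\).
\end{proposition}
\begin{proof}
Set \(Y = \Spec(S)\). Given generators \(x_1,\dots,x_n\), let \(\bar{Y} \subseteq \PP^n\) be the projective closure of \(Y\), and let \(H = \{x_0 = 0\}\) be its hyperplane section at infinity. We trivialize \(\cO(1)\) on \(Y\) by \(x_0\). For any fixed sufficiently large \(c\), Serre vanishing and semicontinuity allow us to choose the model so that \(H^1(\PP^n_s,\mathcal{I}_{\bar{Y}_s}(c)) = 0\) for all \(s\). Then,
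\begin{equation}\label{eq:forms}
\text{every section of \(\cO_{\bar{Y}_s}(c)\) restricts on \(Y_s\) to an element of \((S_s)_{\le c}\).}
\end{equation}
Note also that each \(x^\alpha\) with \(\alpha \in \{0,\dots,q-1\}^n\) extends to a section of \(\cO_{\bar{Y}_s}(nq)\).

\smallskip
\emph{Case \((\ref{C:gor})\).} Take any generators and \(r = 1\). Let
\[
\cM = \bigoplus_i \mathcal{E}xt^i_{\PP^n}(\cO_{\bar{Y}},\omega_{\PP^n})
\]
be the sum of the cohomology sheaves of \(\omega_{\bar{Y}}^\bullet\). It is invertible on \(Y\), since \(S\) is Gorenstein. For \(a \gg 0\), choose finitely many sections \(u_i \in H^0(\bar{Y},\cM(a))\) that generate \(\cM|_Y\), and finitely many maps \(v_j\colon \cM \to \cO_{\bar{Y}}(a)\) that generate its dual. Set \(c = n+2a\). Choose a model for which these properties and \eqref{eq:forms} hold on all fibers, and for which the formation of \(\cM\) commutes with passage to fibers.

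The \(e\)-th iterate of the trace induces a map \(\Tr^e\colon F^e_*\cM_s \to \cM_s\) on \(\bar{Y}_s\). By duality for \(F^e\), its restriction to \(Y_s\) generates \(\mathcal{H}om(F^e_*\cM_s,\cM_s)\) over \(F^e_*\cO_{Y_s}\). At each point of \(Y_s\), some \(u_i\) and some \(v_j\) are local generators. The maps
\[
\varphi_{ij}(g) = v_j\bigl(\Tr^e(gu_i)\bigr)
\]
therefore generate \(\Hom_{S_s}(F^e_*S_s,S_s)\). The section \(x^\alpha u_i\) extends to \(\cM_s(nq+a)\), and hence to \(\cM_s((n+a)q)\). Its trace extends to \(\cM_s(n+a)\) by the projection formula. Thus, \(\varphi_{ij}(x^\alpha)\) extends to \(\cO_{\bar{Y}_s}(c)\), and \(\varphi_{ij}\) has degree at most \(c\) by \eqref{eq:forms}.

\smallskip
\emph{Case \((\ref{C:qgor})\).} Choose the generators so that \(\bar{Y}\) is normal. To do this, normalize any projective closure, and embed the result by a very ample multiple of the pullback of the hyperplane at infinity. Let \(K\) be a canonical divisor on \(\bar{Y}\), and choose \(r\) so that \(r\Delta\) is integral and \(r(K|_Y+\Delta)\) is Cartier.

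Choose finitely many nonzero sections that generate the invertible sheaf \(\cO_Y(-r(K|_Y+\Delta))\), with zero divisors \(B_j\). For \(a \gg 0\), they extend to sections of \(\cO_{\bar{Y}}(-rK+raH)\). This gives effective Weil divisors \(D_j\) on \(\bar{Y}\) with
\[
D_j \sim -rK + raH, \qquad D_j|_Y = r\Delta + B_j, \qquad \bigcap_j B_j = \emptyset.
\]
Set \(c = n+a\). Choose a model with \(1/r \in A\) for which these relations and \eqref{eq:forms} hold on all fibers, each \(\bar{Y}_s\) is normal, and each \(K_s\) is a canonical divisor.

Suppose that \(r \mid q-1\). Duality for \(F^e\) on a normal variety gives identifications
\begin{align*}
\Hom\bigl(F^e_*\cO_{\bar{Y}_s},\cO_{\bar{Y}_s}(a)\bigr) &\cong H^0\bigl(\bar{Y}_s,\cO((1-q)K_s + qaH_s)\bigr),\\
\mathcal{C}_e(S_s,\Delta_s) &\cong H^0\bigl(Y_s,\cO((1-q)(K_s+\Delta_s))\bigr),
\end{align*}
compatible with restriction to \(Y_s\); see \cite{SS10}. The effective divisor \(\frac{q-1}{r}D_{j,s} + aH_s\) thus determines, up to a scalar, a map \(\varphi_j\colon F^e_*\cO_{\bar{Y}_s} \to \cO_{\bar{Y}_s}(a)\). Its restriction to \(Y_s\) lies in the invertible module \(\mathcal{C}_e(S_s,\Delta_s)\), where it has zero divisor \(\frac{q-1}{r}B_{j,s}\). These divisors have no common point, so the \(\varphi_j\) generate \(\mathcal{C}_e(S_s,\Delta_s)\). Twisting by \(\cO(n)\), we see that \(\varphi_j\) maps sections of \(\cO_{\bar{Y}_s}(nq)\) to sections of \(\cO_{\bar{Y}_s}(c)\). It has degree at most \(c\) by \eqref{eq:forms}.

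\smallskip
In both cases, the conditions imposed on the model are preserved by enlarging \(A\).
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}
We begin with the results on \(F\)-injectivity.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The implication \((\ref{A:retract}) \Rightarrow (\ref{A:pure})\) holds because \(S_0 \to S\) splits. The implication \((\ref{A:pure}) \Rightarrow (\ref{A:db})\) follows from Theorems \ref{thm:finjdb} and \ref{thm:gm}.

We prove \((\ref{A:db}) \Rightarrow (\ref{A:retract})\), and may assume that \(R \ne 0\). Embed \(X = \Spec(R)\) as a closed subscheme of \(\mathbb{A}^N_k\) with \(N > \dim(X)\). By Hironaka's theorem, there is a projective log resolution \(\pi\colon P \to \mathbb{A}^N_k\) of the ideal of \(X\) that is an isomorphism away from \(X\). The scheme \(E = \pi^{-1}(X)_{\mathrm{red}}\) is a simple normal crossings divisor. By Theorem \ref{thm:criterion},
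\begin{equation}\label{eq:db}
H^0(E,\cO_E) = R \qquad\text{and}\qquad H^i(E,\cO_E) = 0 \quad\text{for}\ i > 0.
\end{equation}

Choose a model in which \(P_A\) is smooth of relative dimension \(N\) over \(A\) and projective over \(\mathbb{A}^N_A\), and in which \(E_A\) is a relative simple normal crossings divisor mapping to \(\Spec(R_A)\). The groups \(H^i(E_A,\cO_{E_A})\) for \(i > 0\), and the kernel and cokernel of \(R_A \to H^0(E_A,\cO_{E_A})\), are finitely generated \(R_A\)-modules. By \eqref{eq:db} and flat base change, they vanish after tensoring with \(k\). Inverting a nonzero element of \(A\), we may assume that they are zero.

Let \(L_A\) be an invertible sheaf on \(P_A\) that is very ample over \(\mathbb{A}^N_A\). By Serre vanishing, after replacing \(L_A\) by a power, the sheaves
\[
L_A^n|_{E_A}, \qquad \omega_{P_A/A} \otimes L_A^n, \qquad \Omega^j_{P_A/A}(\log E_A) \otimes L_A^n
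\]
are acyclic for all \(n \ge 1\) and all \(j\). After passing to a further power, the finitely generated \(R_A\)-algebra
\[
S_A = \bigoplus_{n \ge 0} H^0\bigl(E_A,L_A^n|_{E_A}\bigr)
\]
is generated in degree one. Set \(S = S_A \otimes_A k\). Its degree zero part is \(R\).

The sheaves displayed above and \(\cO_{E_A}\) are acyclic and flat over \(A\). By Lemma \ref{lem:basechange}, the algebra \(S_A\) is flat over \(A\), and for every closed point \(s\) we have
\[
S_s = \bigoplus_{n \ge 0} H^0\bigl(E_s,L_s^n|_{E_s}\bigr).
\]
The same lemma shows that \((P_s,E_s,L_s)\) satisfies \eqref{eq:van1} and \eqref{eq:van2}. By Theorem \ref{thm:D}, every \(S_s\) is Cohen--Macaulay and \(F\)-injective. Thus, \(S\) has open \(F\)-injective type.

Finally, the set of points of \(\Spec(S_A)\) at which the fiber over \(\Spec(A)\) is Cohen--Macaulay is open, because \(S_A\) is flat and of finite type over \(A\). It contains all closed points, since these lie over closed points of \(\Spec(A)\). Hence it is all of \(\Spec(S_A)\). The generic fiber is therefore Cohen--Macaulay, and so is its base change \(S\).
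\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
Fix \(n \ge 3\), and let
\begin{equation}\label{eq:fermat}
R = k[x_1,\dots,x_n]/(f), \qquad f = x_1^n + \cdots + x_n^n.
\end{equation}
By Fedder's criterion \cite{Fed83}, a reduction of \(R\) in characteristic \(p\) is \(F\)-pure, or equivalently \(F\)-injective, at the origin if and only if \(f^{p-1} \notin (x_1^p,\dots,x_n^p)\). For degree reasons, this means that \((x_1 \cdots x_n)^{p-1}\) occurs in \(f^{p-1}\), which happens exactly when \(p \equiv 1 \pmod n\). If \(p \nmid n\), the reduction is smooth away from the origin. By Dirichlet's theorem, \(R\) has dense, but not open, \(F\)-injective type. It is Du Bois by Theorem \ref{thm:finjdb}, so Theorem \ref{thm:A} exhibits it as a retract of a Cohen--Macaulay ring of open \(F\)-injective type. This proves the first assertion.

\((\ref{B:wo}) \Rightarrow (\ref{B:pure})\). If \(R \to S\) is cyclically pure and \(S\) has dense \(F\)-injective type, then \(R\) is Du Bois by Theorems \ref{thm:finjdb} and \ref{thm:gm}. It has dense \(F\)-injective type by Theorem \ref{thm:bst}.

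\((\ref{B:pure}) \Rightarrow (\ref{B:retract})\). The inclusion of a retract is cyclically pure.

\((\ref{B:retract}) \Rightarrow (\ref{B:wo})\). Let \(X\) be a Du Bois scheme of finite type over \(k\), and let \(\Spec(R)\) be the disjoint union of the members of a finite affine open cover of \(X\). By Theorem \ref{thm:A} and \((\ref{B:retract})\), the ring \(R\) has dense \(F\)-injective type. Hence so does \(X\), and Theorem \ref{thm:bst} applies.
\end{proof}

We now prove the result on \(F\)-purity.

\begin{proof}[Proof of Theorem \ref{thm:C}]
The ring \(R\) is a subring of \(S\), so it is reduced. A cyclically pure map from a reduced excellent ring is pure \cite[Proposition 1.4 and Theorem 1.7]{Hoc77}. Thus, \(R \to S\) is pure.

In cases \((\ref{C:gor})\) and \((\ref{C:qgor})\), choose generators, integers \(c\) and \(r\), and a model as in Proposition \ref{prop:generators}. Enlarge \(A\) so that we are in Setup \ref{setup} and the conclusion of Theorem \ref{thm:bounded} holds for this \(c\). Suppose that \((S_s,\Delta_s,(\fa S_s)^t)\) is sharply \(F\)-pure. Since \(p \nmid r\), we may pass to a multiple of \(e\) and assume that \eqref{eq:sharp} holds with \(r \mid q-1\). Set \(\fb = \fa^{\lceil t(q-1) \rceil}\), and let \(\varphi_j\) be generators of \(\mathcal{C}_e(S_s,\Delta_s)\) of degree at most \(c\). Every element of this module has the form \(g \mapsto \sum_j \varphi_j(h_jg)\) with \(h_j \in S_s\), so
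\[
\sum_j \varphi_j(\fb S_s) = \sum_{\varphi \in \mathcal{C}_e(S_s,\Delta_s)} \varphi(\fb S_s) = S_s.
\]
Theorem \ref{thm:bounded} gives \(\sum_\psi \psi(\fb) = R_s\). That is, \((R_s,\fa^t)\) is sharply \(F\)-pure.

In the graded case, choose homogeneous generators \(x_1,\dots,x_n\) of positive weights \(w_1,\dots,w_n\) and a model with \(S_A\) graded. Set \(c = \sum_i w_i\), and enlarge \(A\) as before. If \(S_s\) is \(F\)-pure, then the component of weight zero of a Frobenius splitting is again a splitting \(\varphi\), and it divides weights by \(p\). For \(\alpha \in \{0,\dots,p-1\}^n\), the element \(\varphi(x^\alpha)\) is zero or homogeneous of weight at most \(c\), and hence lies in \((S_s)_{\le c}\). Theorem \ref{thm:bounded}, applied to \(\varphi\) and \(\fb = R_s\), shows that \(R_s\) is \(F\)-pure.

The last assertion of the theorem is the case \(\fa = R_s\).
\end{proof}

Combining the two main theorems shows that the Cohen--Macaulay and Gorenstein cases behave in opposite ways.

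\begin{corollary}\label{cor:gor}
Let \(R \to S\) be a cyclically pure map of finitely generated \(k\)-algebras, where \(S\) is Gorenstein. If \(S\) has open (resp.\ dense) \(F\)-injective type, then so does \(R\). In particular, the ring \(S\) in Theorem \ref{thm:A}\((\ref{A:retract})\) cannot in general be chosen to be Gorenstein.
\end{corollary}
\begin{proof}
The ring \(S\) is reduced, and we may choose the model so that every \(S_s\) is Gorenstein. If \(S_s\) is \(F\)-injective, then it is \(F\)-pure. By Theorem \ref{thm:C}, the ring \(R_s\) is then \(F\)-pure, and hence \(F\)-injective. For the last assertion, take \(R\) as in \eqref{eq:fermat}.
\end{proof}

\begin{thebibliography}{HWY02}
\bibitem[And00]{And00} G. W. Anderson, \emph{An elementary approach to \(L\)-functions mod \(p\)}, J. Number Theory \textbf{80} (2000).
\bibitem[Bli13]{Bli13} M. Blickle, \emph{Test ideals via algebras of \(p^{-e}\)-linear maps}, J. Algebraic Geom. \textbf{22} (2013).
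\bibitem[Bou87]{Bou87} J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. \textbf{88} (1987).
\bibitem[BST17]{BST17} B. Bhatt, K. Schwede, and S. Takagi, \emph{The weak ordinarity conjecture and \(F\)-singularities}, Adv. Stud. Pure Math. \textbf{74} (2017); arXiv:1307.3763.
\bibitem[Fed83]{Fed83} R. Fedder, \emph{\(F\)-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983).
\bibitem[GM]{GM} C. Godfrey and T. Murayama, \emph{Pure subrings of Du Bois singularities are Du Bois singularities}, arXiv:2208.14429.
\bibitem[Har98]{Har98} N. Hara, \emph{A characterization of rational singularities in terms of injectivity of Frobenius maps}, Amer. J. Math. \textbf{120} (1998).
\bibitem[HJPS23]{HJPS23} M. Hochster, J. Jeffries, V. Pandey, and A. K. Singh, \emph{When are the natural embeddings of classical invariant rings pure?}, Forum Math. Sigma \textbf{11} (2023).
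\bibitem[Hoc77]{Hoc77} M. Hochster, \emph{Cyclic purity versus purity in excellent Noetherian rings}, Trans. Amer. Math. Soc. \textbf{231} (1977).
\bibitem[HR74]{HR74} M. Hochster and J. L. Roberts, \emph{Rings of invariants of reductive groups acting on regular rings are Cohen--Macaulay}, Adv. Math. \textbf{13} (1974).
\bibitem[HWY02]{HWY02} N. Hara, K.-i. Watanabe, and K.-i. Yoshida, \emph{\(F\)-rationality of Rees algebras}, J. Algebra \textbf{247} (2002).
\bibitem[Kat70]{Kat70} N. M. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970).
\bibitem[Kol88]{Kol88} J. Koll\'ar, \emph{Sharp effective Nullstellensatz}, J. Amer. Math. Soc. \textbf{1} (1988).
\bibitem[MS97]{MS97} V. B. Mehta and V. Srinivas, \emph{A characterization of rational singularities}, Asian J. Math. \textbf{1} (1997).
\bibitem[MS11]{MS11} M. Musta\c{t}\u{a} and V. Srinivas, \emph{Ordinary varieties and the comparison between multiplier ideals and test ideals}, Nagoya Math. J. \textbf{204} (2011), 125--157.
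\bibitem[Ngu12]{Ngu12} D. H. Nguyen, \emph{Homological and combinatorial properties of toric face rings}, Ph.D. thesis, Universit\"at Osnabr\"uck, 2012.
\bibitem[Sch07]{Sch07} K. Schwede, \emph{A simple characterization of Du Bois singularities}, Compos. Math. \textbf{143} (2007).
\bibitem[Sch09]{Sch09} K. Schwede, \emph{\(F\)-injective singularities are Du Bois}, Amer. J. Math. \textbf{131} (2009).
\bibitem[Sch10]{Sch10} K. Schwede, \emph{A refinement of sharply \(F\)-pure and strongly \(F\)-regular pairs}, J. Commut. Algebra \textbf{2} (2010).
\bibitem[Smi97]{Smi97} K. E. Smith, \emph{\(F\)-rational rings have rational singularities}, Amer. J. Math. \textbf{119} (1997).
\bibitem[SS10]{SS10} K. Schwede and K. E. Smith, \emph{Globally \(F\)-regular and log Fano varieties}, Adv. Math. \textbf{224} (2010).
\bibitem[TY]{TY} S. Takagi and T. Yamaguchi, \emph{On the uniform positivity of \(F\)-signature under reduction modulo \(p\)}, preprint, 2025.
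\bibitem[Wat97]{Wat97} K.-i. Watanabe, \emph{\(F\)-rationality of certain Rees algebras and counterexamples to ``Boutot's theorem'' for \(F\)-rational rings}, J. Pure Appl. Algebra \textbf{122} (1997).
\bibitem[Yam]{Yam} T. Yamaguchi, \emph{\(F\)-pure and \(F\)-injective singularities in equal characteristic zero}, preprint, 2023.
\bibitem[Zhu24]{Zhu24} Z. Zhuang, \emph{Direct summands of klt singularities}, with an appendix by S. Lyu, Invent. Math. \textbf{237} (2024).
\end{thebibliography}

\end{document}
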